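# Trace ideal criteria for composition operators and embeddings on arbitrary model spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every inner function $\vartheta$ and every $0<p<\infty$, we characterize the composition operators $C_\varphi:K_\vartheta\to H^2$ in the Schatten class $\mathcal S_p$ in terms of the Nevanlinna counting function. This removes the one-component hypothesis from a theorem of Aleman, Lyubarskii, Malinnikova and Perfekt. The criterion holds on all de Branges–Rovnyak spaces. We also characterize the Schatten class embeddings $K_\vartheta\to L^2(\mu)$ for every inner $\vartheta$ and every finite measure $\mu$ that does not charge its boundary spectrum.

## 1. Introduction

Let $\vartheta$ be a nonconstant inner function, $K_\vartheta=H^2\ominus\vartheta H^2$, and $\Sigma\subset\mathbb T$ the boundary spectrum of $\vartheta$. For a nonconstant holomorphic $\varphi:\mathbb D\to\mathbb D$ put
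$$C_\varphi f=f\circ\varphi,\qquad N_\varphi(z)=\sum_{\varphi(\zeta)=z}\log\frac1{|\zeta|}.$$
Throughout, $0<p<\infty$ and $q=p/2$. We write $dA$ for normalized area measure and $B(c,r)$ for an open disc.

### Known results

On the whole of $H^2$, Schatten class embeddings and composition operators were described by Luecking [L] and Luecking–Zhu [LZ].

For *one-component* $\vartheta$, Baranov [B] described the $\mathcal S_p$ embeddings of $K_\vartheta$ when $p\ge1$. Aleman, Lyubarskii, Malinnikova and Perfekt [ALMP] treated all $p>0$, for measures on $\overline{\mathbb D}\setminus\Sigma$. Their main theorem says that, for one-component $\vartheta$, the operator $C_\varphi:K_\vartheta\to H^2$ is in $\mathcal S_p$ if and only if
$$\int_{\mathbb D}\left(N_\varphi(z)\frac{1-|\vartheta(z)|^2}{1-|z|^2}\right)^{p/2}\left(\frac{1-|\vartheta(z)|^2}{1-|z|^2}\right)^2dA(z)<\infty. \tag{1}$$
(The arXiv statement prints $(1-|\vartheta|)^2$ in the first factor; the proof gives (1).) They also show that (1) is not sufficient for general $\vartheta$.

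For general $\vartheta$, the following is known.

- Lyubarskii and Malinnikova [LM] characterized compactness of $C_\varphi$. See [D, DV] for recent work on compactness.
- The paper [ALMP] gives the Hilbert–Schmidt norm of $C_\varphi$ and a sufficient condition for $p\ge2$.
- Lacey, Sawyer, Shen, Uriarte-Tuero and Wick [LSSUW] characterized bounded and compact embeddings.
- Baranov [B] gave separate necessary conditions and sufficient conditions for $\mathcal S_p$ embeddings.

To our knowledge, for general $\vartheta$ and $p\ne2$, no necessary and sufficient condition on the size of $N_\varphi$ or of the measure was known.

### Composition operators

Let $b:\mathbb D\to\mathbb D$ be holomorphic. The de Branges–Rovnyak space $\mathcal H(b)\subset H^2$ has reproducing kernel $(1-b(z)\overline{b(w)})/(1-z\bar w)$. If $b=\vartheta$ is inner, then $\mathcal H(b)=K_\vartheta$. For $\alpha\in\mathbb T$, the Clark measure $\sigma_\alpha$ is defined by
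$$\frac{1-|b(z)|^2}{|\alpha-b(z)|^2}=\int_{\mathbb T}\frac{1-|z|^2}{|\xi-z|^2}\,d\sigma_\alpha(\xi).$$

We bisect the circle repeatedly according to $\sigma_\alpha$-mass. Put $\tau(0)=0$, $\tau(1)=2\pi$, and
$$\tau(s)=\min\big\{x\ge 0:\sigma_\alpha\{e^{iy}:0\le y\le x\}\ge s\,\sigma_\alpha(\mathbb T)\big\},\qquad 0<s<1.$$
For a dyadic interval $J=[s_0,s_1)\subset[0,1)$ let
$$\xi_J=e^{i\tau(s_0)},\qquad \ell_J=\tau(s_1)-\tau(s_0),\qquad B_J=\mathbb D\cap B(\xi_J,2\ell_J).$$
Thus $B_J$ is empty if $\ell_J=0$. For $J\neq[0,1)$, with dyadic parent $\hat J$, put $E_J=B_{\hat J}\setminus B_J$ and
$$w_{\alpha,J}=|J|\int_{E_J}\frac{|\alpha-b(z)|^2}{|z-\xi_J|^4}\,N_\varphi(z)\,dA(z). \tag{2}$$
The points $\xi_J$ and sets $E_J$ depend only on $b$ and $\alpha$, and not on $\varphi$ or $p$.

**Theorem A.** *Let $b:\mathbb D\to\mathbb D$ be any holomorphic function, in particular any nonconstant inner function, and let $0<p<\infty$. Then $C_\varphi:\mathcal H(b)\to H^2$ belongs to $\mathcal S_p$ if and only if*
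$$\sum_{\alpha=\pm1}\ \sum_J w_{\alpha,J}^{\,p/2}<\infty .$$

### Embeddings

Let $\mathcal D_0$ be the standard grid of half-open dyadic arcs of $\mathbb T$, and $\mathcal D_1$ its rotation by $2\pi/3$. For a dyadic arc $I$ with midpoint $c_I$ and normalized length $|I|$, put
$$Q_I=\{r\zeta:\zeta\in I,\ 1-|I|<r\le1\},\qquad Q_I^*=\overline{\mathbb D}\setminus B(c_I,10|I|),$$
with $Q_{\mathbb T}=\overline{\mathbb D}$. A *ring* is a box $Q_I$, or a set $Q_I\setminus Q_{I'}$ with $I'\subsetneq I$ in the same grid. The *standard rectangles* are the sets $Q_I\times(Q_I^*\cap\mathbb T)$ and $Q_I^*\times I$, for $I$ in either grid.

Given a measure $\omega$ on $\Omega=\{(z,\xi)\in\overline{\mathbb D}\times\mathbb T:z\ne\xi\}$, define two functions.

- $M(t)$ is the supremum of the cardinalities of families of disjoint rings $A$, all from one grid, with $\omega(A\times A)>t$.
- $D(z,\xi)$ is the supremum of $\omega(R)$ over the standard rectangles $R$ containing $(z,\xi)$.

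**Theorem B.** *Let $\vartheta$ be any nonconstant inner function and $\mu$ a finite positive measure on $\overline{\mathbb D}\setminus\Sigma$. Choose $\alpha\in\mathbb T$ with $\mu\{\vartheta=\alpha\}=0$, which excludes only countably many values, and put*
$$d\omega(z,\xi)=\frac{|\alpha-\vartheta(z)|^2}{|\xi-z|^2}\,d\mu(z)\,d\sigma_\alpha(\xi).$$
*Then the embedding $I_\mu:K_\vartheta\to L^2(\mu)$ satisfies, with constants depending only on $p$,*
$$\|I_\mu\|_{\mathcal S_p}^p\asymp\int_0^\infty M(t)\,t^{p/2-1}dt\quad(0<p<2),$$
$$\|I_\mu\|_{\mathcal S_p}^p\asymp\int D^{p/2-1}\,d\omega\quad(2\le p<\infty).$$

### Tools and credit

We use the theorem of Clark and Ball (see [Sa, Chapter III]) that
$$V_\alpha g(z)=(\alpha-b(z))\int\frac{g(\xi)}{\xi-z}\,d\sigma_\alpha(\xi) \tag{3}$$
defines a coisometry of $L^2(\sigma_\alpha)$ onto $\mathcal H(b)$. Its use to pass to a two-weight problem follows [NV, LSSUW].

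The two shifted grids are the familiar one-third trick. Lemma 2 is a partition argument in the tradition of Birman and Solomyak. Lemma 8 is a variant of the nearly weakly orthonormal sequences of [RS]. The form of the series in Theorem A was suggested by I. S. Kac's criterion for the spectra of strings. The main new steps are the determinant estimate of Section 3 and its combination with bisection by Clark mass in Section 4.

## 2. Two-weight Cauchy operators

Write $s_n(X)$ for singular values, $\|X\|_p$ for the Schatten norm, and $n(X;s)=\#\{n:s_n(X)>s\}$. We use the subadditivity of $\|\cdot\|_p^{\min(1,p)}$ and the standard relations
$$n(X+Y;s+t)\le n(X;s)+n(Y;t),\qquad \|X\|_p^p\asymp\sum_{h\in\mathbb Z}2^{hp}\,n(X;2^h).$$
For operators between $L^2$ spaces and pairwise disjoint rectangles $E_i\times F_i$, we have
$$\sum_i\|1_{E_i}X1_{F_i}\|_p^p\le\|X\|_p^p\qquad(p\ge2), \tag{4}$$
$$\Big\|\sum_i1_{E_i}X_i1_{F_i}\Big\|_p^p\le\sum_i\|X_i\|_p^p\qquad(p\le2). \tag{5}$$
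Indeed, $X\mapsto\bigoplus1_{E_i}X1_{F_i}$ is contractive in the Hilbert–Schmidt and operator norms, so interpolation gives (4). Duality gives (5) for $1<p\le2$, and subadditivity gives it for $p\le1$.

Let $k\in\{1,2\}$. Let $\sigma$ be a finite positive measure on $\mathbb T$ and $\nu$ a finite positive measure on $\overline{\mathbb D}\setminus\operatorname{supp}\sigma$. Put
$$K(z,\xi)=(\xi-z)^{-k},\qquad d\omega=|K|^2\,d\nu\,d\sigma.$$
Let $T$ and $T_P$ be the integral operators from $L^2(\sigma)$ to $L^2(\nu)$ with kernels $K$ and $1_PK$. For $\nu$-almost every $z$, the function $K(z,\cdot)$ is bounded on $\operatorname{supp}\sigma$. Hence $T_Pg(z)$ is defined and countably additive in $P$. Also $\|T_P\|_2^2=\omega(P)$. In Sections 2, 3 and 5, constants depend at most on $p$.

### Separated rectangles

Call $R=E\times F$ *separated* if, for some $c\in\mathbb T$ and $r>0$, one side (the *near* side) lies in $\overline{B(c,r)}$ and the other misses $B(c,2r)$. Standard rectangles are separated, since $Q_I\subset B(c_I,5|I|)$.

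Let $u$ be the near variable, $v$ the other variable, and $x=(u-c)/(v-c)$. On $R$ we have $|x|\le\frac12$, and with $K_0=\pm(v-c)^{-k}$,
$$K=K_0\,(1-x)^{-k},\qquad \tfrac29\le\operatorname{Re}(1-x)^{-k}\le|1-x|^{-k}\le4. \tag{6}$$
Expanding in powers $x^i$ writes $T_R$ as a sum of rank-one operators of norms $\lesssim(i+1)2^{-i}\omega(R)^{1/2}$. Thus, for every $p>0$,
$$\|T_R\|_p\lesssim\omega(R)^{1/2}. \tag{7}$$

### Cuts

For $(z,\xi)\in\Omega$ and $a\in\{0,1\}$, let $n_a(z,\xi)$ be the last generation in which $z$ and $\xi$ share a box of $\mathcal D_a$. Endpoints of generation $n$ from different grids are at normalized distance at least $2^{-n}/3$. Hence there is an absolute $c_0>0$ such that $|z-\xi|<c_02^{-n}$ implies $\max(n_0,n_1)\ge n$.

Split $\Omega$ into $G_0=\{n_0\ge n_1\}$ and $G_1=\{n_1>n_0\}$. For $I\in\mathcal D_a$ put
$$\Gamma_I=\{(z,\xi)\in G_a:\text{ exactly one of }z,\xi\text{ lies in }Q_I\}.$$

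**Lemma 1.** *Each $\Gamma_I$ is a disjoint union of at most $C_1$ rectangles, each contained in a standard rectangle. The constant $C_1$ is absolute.*

*Proof.* Let $|I|=2^{-n}$ with $n\ge1$. On $\Gamma_I$ both $n_0$ and $n_1$ are less than $n$, so $|z-\xi|\ge c_0|I|$.

The box $Q_I$ is covered by two boxes $Q_{I'}$ of generation $n$ from the other grid. When one point of a pair ranges over $Q_I\cap Q_{I'}$, its boxes of generations at most $n$ stay fixed in both grids. Membership in $\Gamma_I$ then depends only on the other point. So $\Gamma_I$ is a disjoint union of four rectangles $E\times F$, each with one side in $Q_I$ and with $\operatorname{dist}(E,F)\ge c_0|I|$.

The part $E\times(F\cap Q_I^*)$ is empty or lies in a standard rectangle. The rest of $F$ meets boundedly many arcs $I''\in\mathcal D_a$ of a fixed length between $c_0|I|/40$ and $c_0|I|/20$. For each of these, $E\subset Q_{I''}^*$. ∎

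If $S$ is a finite family of arcs from one grid, its *cells* are the atoms of the algebra of subsets of $\overline{\mathbb D}$ generated by the boxes $Q_I$, $I\in S$. The cell of a point is determined by the smallest such box containing it, or by the absence of one. So there are at most $\#S+1$ cells. A further box $Q$ of the same grid splits at most one cell, namely the one determined in this way by the smallest box containing $Q$.

**Lemma 2.** *Fix a grid, $t>0$, and $P\subset\Omega$ with $\omega(P)<\infty$. There is a finite family $S$ of arcs such that*
$$\#S\le\min\{3\omega(P)/t,\ 6M(t)\}$$
*and $\omega(P\cap(A\times A))\le t$ for every cell $A$ of $S$.*

*Proof.* Call $\omega(P\cap(A\times A))$ the weight of $A$. The weights of the boxes $Q_I$ tend to zero uniformly as $|I|\to0$, since $\omega|_P$ is finite and $\Omega$ omits the diagonal. So we may successively choose a minimal arc $I_j$ for which
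$$A_j=Q_{I_j}\setminus\bigcup_{i<j}Q_{I_i}$$
has weight greater than $t$. The $A_j$ are disjoint, so the process stops after $n\le\omega(P)/t$ steps.

Let $S$ consist of the arcs $I_j$ and their children. By minimality, the part of $A_j$ in either child box has weight at most $t$. The rest of $A_j$ misses $\mathbb T$ and has weight zero. The complement of $\bigcup Q_{I_j}$ has weight at most $t$, because the process stopped. Every cell lies in one of these sets.

Each $A_j$ is $Q_{I_j}$ with the maximal earlier boxes inside it removed. Each chosen box is such a hole for at most one $j$. So at most $n/2$ of the $A_j$ have two or more holes, and the others are rings. Hence $n\le2M(t)$. Finally, $\#S\le3n$. ∎

## 3. A determinant estimate and the range $p<2$

For a matrix $W$, let $W_S$ denote the principal submatrix indexed by $S$, with $\det W_\emptyset=1$.

**Lemma 3.** *There is an absolute constant $L$ with the following property. Let $(z_i,\xi_i)\in\Omega$ for $1\le i\le n$, put $d_i=|z_i-\xi_i|$, and suppose that*
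$$d_{ij}:=\operatorname{dist}(\{z_i,\xi_i\},\{z_j,\xi_j\})\ge L\min(d_i,d_j)\qquad(i\ne j). \tag{8}$$
*Then the matrix $W_{ij}=K(z_i,\xi_j)/K(z_i,\xi_i)$ satisfies*
$$\sum_{S\subset\{1,\dots,n\}}64^{\#S}|\det W_S|^2\ge2^n.$$

*Proof.* Assume $L>2$ and $d_1\ge\dots\ge d_n$.

First, if $r\ge s>0$, then at most $Cr/s$ pairs have $d_i\ge s$ and a point in a given disc of radius $r$. Indeed, by (8), at most one of them has $d_i\ge r$. Those with $2^hs\le d_i<\min(2^{h+1}s,r)$ have their points $\xi_i\in\mathbb T$ in the doubled disc and mutually $2^hs$-separated. There are at most $Cr/(2^hs)$ of these, and we sum over $h\ge0$.

Fix $j$ and $r=2^hLd_j$ with $h\ge0$. Grouping the $d_i$ dyadically, the preceding count gives
$$\sum_{i<j,\ r\le d_{ij}<2r}\min(1,d_i/r)\lesssim\log(r/d_j).$$
Multiply by $d_j/r$ and sum over $h$. For a large absolute $L$ we obtain
$$\sum_{i<j}\Big(\frac{d_j}{d_{ij}}\Big)^2\le\sum_{i<j}\frac{d_j}{d_{ij}}\min\Big(1,\frac{d_i}{d_{ij}}\Big)\le C\,\frac{\log L}{L}\le\frac1{1152}. \tag{9}$$

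For $i,l<j$, the triangle inequality gives $|\xi_l-z_i|\le3\max(|\xi_j-z_i|,|\xi_l-z_j|)$. Therefore
$$\left|\frac{W_{ij}W_{jl}}{W_{il}}\right|=\left(\frac{d_j\,|\xi_l-z_i|}{|\xi_j-z_i|\,|\xi_l-z_j|}\right)^k\le\left(\frac{3d_j}{\min(d_{ij},d_{lj})}\right)^k. \tag{10}$$

*The case $k=1$.* Cauchy's determinant formula reads
$$\det W=\prod_{i<j}(1-W_{ij}W_{ji}).$$
We have $|W_{ij}W_{ji}|\le d_id_j/d_{ij}^2$, and (10) with $l=i$ gives $|W_{ij}W_{ji}|\le3d_j/d_{ij}$. By (9), $\sum_{i<j}|W_{ij}W_{ji}|\le\frac12$ for each $j$. Hence $|\det W|\ge2^{-n}$, which suffices.

*The case $k=2$.* Give a permutation $\pi$ the weight $\prod_{\pi(i)\ne i}8|W_{i\pi(i)}|$. Every permutation of $\{1,\dots,j\}$ arises uniquely from a permutation $\pi$ of $\{1,\dots,j-1\}$ in one of two ways. Either $j$ is added as a fixed point, or one arrow $i\to\pi(i)$, possibly a loop, is replaced by $i\to j\to\pi(i)$.

The first operation preserves the weight. By (10), the second multiplies it by at most
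$$576\big((d_j/d_{ij})^2+(d_j/d_{\pi(i)j})^2\big).$$
By (9), these factors sum over $i$ to at most $1$. By induction, the permutations of $\{1,\dots,n\}$ have total weight at most $2^n$. Since $W_{ii}=1$, it follows that
$$|\det(\mathrm{Id}+v(W-\mathrm{Id}))|\le2^n\qquad(|v|=8).$$

Let $\lambda_i$ be the eigenvalues of $W$. Jensen's formula gives $\prod\max(1,8|\lambda_i-1|)\le2^n$. So at least $n/2$ eigenvalues satisfy $|\lambda_i-1|\le\frac12$, and hence $\prod\max(1,8|\lambda_i|)\ge2^n$. By Jensen's formula again, some $v$ with $|v|=8$ satisfies
$$2^n\le|\det(\mathrm{Id}+vW)|=\Big|\sum_Sv^{\#S}\det W_S\Big|.$$
The Cauchy–Schwarz inequality over the $2^n$ subsets finishes the proof. ∎

**Lemma 4.** *If $T\in\mathcal S_2$, then for all $t>0$,*
$$M(t)\lesssim\sum_j\log\big(1+64\,s_j(T)^2/t\big).$$

*Proof.* Take $N$ disjoint rings $A_i$ from one grid, with outer boxes $Q_{I_i}$ and with $\omega(A_i\times A_i)>t$. Call $A_i$ a neighbour of $A_j$ if $|I_i|\ge|I_j|$ and $\operatorname{dist}(A_i,A_j)<10L|I_j|$.

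Each $A_j$ has boundedly many neighbours. To see this, take $e\in A_i$ within $10L|I_j|$ of $A_j$. Let $I$ be the smallest arc of the grid with $|I|\ge|I_j|$ and $e\in Q_I$. Then
$$|I|\le\max(|I_j|,2(1-|e|))\lesssim|I_j|,$$
so there are boundedly many possibilities for $I$. Moreover $Q_I\subset Q_{I_i}$, and $Q_I$ is not contained in the hole of $A_i$. So $A_i$ contains $Q_I$ minus its two child boxes, and $I$ determines $i$.

Repeatedly select a remaining ring with smallest outer box and discard its other neighbours. This gives $n\gtrsim N$ rings, relabelled $A_1,\dots,A_n$. Since $\operatorname{diam}Q_I\le10|I|$, every choice of pairs $(z_i,\xi_i)\in A_i\times A_i$ satisfies (8).

The $m$-th exterior power of $T$ has kernel $\det[K(z_i,\xi_j)]/m!$. Computing its Hilbert–Schmidt norm gives the Fredholm expansion
$$\prod_j(1+xs_j(T)^2)=\sum_{m\ge0}\frac{x^m}{(m!)^2}\iint\big|\det[K(z_i,\xi_j)]_{i,j\le m}\big|^2\,d\nu^m\,d\sigma^m .$$
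For each $S\subset\{1,\dots,n\}$, retain the configurations with $m=\#S$ that have exactly one $z$-variable and one $\xi$-variable in each $A_i$, $i\in S$. There are $(m!)^2$ orderings, and different sets $S$ give disjoint configurations. With $x=64/t$, the product is therefore at least
$$\sum_S(64/t)^{\#S}\int_{\prod_{i\in S}(A_i\times A_i)}|\det W_S|^2\,d\omega^{\#S}\ \ge\ \mathbb E\sum_S64^{\#S}|\det W_S|^2\ \ge\ 2^n.$$
In the expectation, the pairs are independent and distributed according to the normalized restrictions of $\omega$ to $A_i\times A_i$. The last inequality is Lemma 3. Take logarithms. ∎

**Proposition 5.** *Let $0<p<2$. Then $\|T\|_p^p\asymp\int_0^\infty M(t)t^{q-1}dt$. If these quantities are finite, then $\Omega$ is, up to an $\omega$-null set, a disjoint union of separated rectangles $R_i$ with*
$$\sum_i\omega(R_i)^q\lesssim\|T\|_p^p. \tag{11}$$

*Proof.* Since $0<q<1$, we have $\int_0^\infty\log(1+64s^2/t)\,t^{q-1}dt=C_ps^p$. So Lemma 4 gives $\int M(t)t^{q-1}dt\lesssim\|T\|_p^p$.

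Conversely, suppose that the integral is finite. As $\overline{\mathbb D}$ is a ring, $t_0:=\omega(\Omega)$ is finite. We may assume $t_0>0$. Put $t_m=2^{-m}t_0$. Since $M$ is nonincreasing,
$$\sum_m M(t_m)t_m^q\lesssim\int_0^\infty M(t)t^{q-1}dt.$$

Fix a grid $\mathcal D_a$. For $m\ge1$ let $S_m$ be given by Lemma 2 with $P=\Omega$ and $t=t_m$. List the arcs of $S_1$, then those of $S_2$, and so on. For each entry $I$, let $\Gamma_I'$ be $\Gamma_I$ minus the sets $\Gamma_{I'}$ of all earlier entries.

The two points of a pair in $\Gamma_I'$ lie in one cell of the family of earlier entries, and $Q_I$ splits at most one such cell $A$. So $\Gamma_I'$ is empty or equals $\Gamma_I\cap(A\times A)$. By Lemma 1, it is a disjoint union of at most $C_1$ separated rectangles. If the entry comes from $S_m$, then $\omega(\Gamma_I')\le t_{m-1}$.

The part of $G_a$ not covered after $S_m$ has measure at most $(6M(t_m)+1)t_m$, which tends to zero. Treating both grids, we obtain a partition into separated rectangles with
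$$\sum_i\omega(R_i)^q\lesssim\sum_m M(t_m)t_m^q.$$
By (5) and (7), $\|T\|_p^p\lesssim\sum_i\omega(R_i)^q$. All the assertions follow. ∎

## 4. Proof of Theorem A

### 4.1. Reduction to the kernel $(\xi-z)^{-2}$

Stanton's formula (see [Sh]) states that
$$\|f\circ\varphi\|_{H^2}^2=|f(\varphi(0))|^2+2\|f'\|_N^2,\qquad\text{where }\ \|g\|_N^2=\int_{\mathbb D}|g|^2N_\varphi\,dA.$$
Put
$$\partial_\alpha f=(\alpha-b)\Big(\frac f{\alpha-b}\Big)'=f'+\frac{b'f}{\alpha-b}.$$
Then $2f'=(1-b)\partial_1f+(1+b)\partial_{-1}f$, so $\|f'\|_N\le\|\partial_1f\|_N+\|\partial_{-1}f\|_N$.

For the converse, let $h=\exp(i\log(1-\bar\alpha b))$. Then $e^{-\pi/2}\le|h|\le e^{\pi/2}$ and
$$\frac{b'f}{\alpha-b}=i\Big(\frac{(hf)'}h-f'\Big).$$
Stanton's formula applied to $f$ and $hf$ gives $\|\partial_\alpha f\|_N\lesssim\|f\circ\varphi\|_{H^2}$. Hence
$$\|C_\varphi f\|^2\asymp|f(\varphi(0))|^2+\|\partial_1f\|_N^2+\|\partial_{-1}f\|_N^2 .$$
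By the min–max principle, $C_\varphi\in\mathcal S_p$ if and only if both operators $\partial_{\pm1}:\mathcal H(b)\to L^2(N_\varphi dA)$ are in $\mathcal S_p$. By (3),
$$\partial_\alpha V_\alpha g(z)=(\alpha-b(z))\int\frac{g(\xi)}{(\xi-z)^2}\,d\sigma_\alpha(\xi).$$

Fix $\alpha$. Let $T$ be the operator of Section 2 with
$$k=2,\qquad \sigma=\sigma_\alpha/\sigma_\alpha(\mathbb T),\qquad d\nu=|\alpha-b|^2N_\varphi\,dA.$$
Since $V_\alpha$ is a coisometry, it remains to prove
$$\|T\|_p^p\asymp\sum_Jw_J^q,\qquad\text{where }\ w_J=|J|\int_{E_J}\frac{d\nu(z)}{|z-\xi_J|^4}. \tag{12}$$

For $\frac12\le\rho<1$ let $u(z)=\sum_{\varphi(\zeta)=z}\log^+(\rho/|\zeta|)$. By Jensen's formula,
$$u(z)=\frac1{2\pi}\int_0^{2\pi}\log|\varphi(\rho e^{ix})-z|\,dx-\log|\varphi(0)-z|.$$
So $u$ is nonnegative and subharmonic in $\mathbb C\setminus\{\varphi(0)\}$. It has compact support in $\mathbb D$ and increases to $N_\varphi$ as $\rho\uparrow1$.

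**From now on we take $d\nu=|\alpha-b|^2u\,dA$.** We prove (12) with constants that may depend on $b,\varphi,p$, but not on $\rho$. This suffices. As $\rho\uparrow1$, each $w_J$ increases to its original value, and so does each singular value
$$s_n(T)=\sup_{\dim V=n}\ \min_{g\in V,\ \|g\|=1}\|Tg\|.$$

### 4.2. Geometry of the bisection

The map $\xi(s)=e^{i\tau(s)}$ carries Lebesgue measure on $[0,1)$ to $\sigma$. So $T$ has the same nonzero singular values as the operator $\widetilde T:L^2(0,1)\to L^2(\nu)$ with kernel $(\xi(s)-z)^{-2}$.

The number $\ell_J$ is the sum of the corresponding numbers for the two children of $J$. It follows that $B_J\subset B_{\hat J}$. Also $B_{[0,1)}=\mathbb D$, and a nested sequence of sets $B_J$ with $\ell_J\to0$ has empty intersection. Since $\tau$ is continuous off a countable set, the rectangles $E_J\times J$ partition $\mathbb D\times[0,1)$ up to a null set. For $z\in E_J$ and $s\in J$,
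$$|\xi(s)-\xi_J|\le\ell_J\le\tfrac12|z-\xi_J|,\qquad |z-\xi(s)|<3\ell_{\hat J}. \tag{13}$$

The *arc of* $J=[s_0,s_1)$ is $\{e^{ix}:\tau(s_0)\le x\le\tau(s_1)\}$. Arcs of one generation have disjoint interiors. This gives the following count.

**(★)** For a disc of radius $r$ and $0<\varepsilon\le1$, each generation contains at most $C/\varepsilon$ intervals $J$ such that $\ell_{\hat J}\ge\varepsilon r$ and the arc of $\hat J$ meets the disc.

Our $\nu$ is supported in $\{|z|\le1-\varepsilon\}$ for some $\varepsilon>0$. So $w_J\le\varepsilon^{-4}\nu(\mathbb D)|J|$, and $w_J=0$ unless $3\ell_{\hat J}>\varepsilon$. Hence $\sum w_J^q<\infty$ for each fixed $\rho$.

### 4.3. The tangential part is small

**Lemma 6.** *There is $\Lambda\ge4$, depending only on $\varphi(0)$, such that for $c\in\mathbb T$, $0<r\le20$ and $0<\delta\le1$,*
$$\nu\{z\in B(c,r):1-|z|\le\delta r\}\lesssim\delta^{1/3}\,\nu(B(c,\Lambda r)).$$

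*Proof.* Put $r_0=(1-|\varphi(0)|)/8$ and $\Lambda=3/r_0$.

Suppose first that $r\ge r_0$. Then $\nu(B(c,\Lambda r))=\nu(\mathbb D)$, which is at least its positive value for $\rho=\frac12$. Also $u(z)\le\log(2/|z-\varphi(0)|)$ on $\mathbb D$. Hölder's inequality bounds the left side by $C\delta^{1/3}$.

Now let $r<r_0$. Put $y(z)=(1-|z|)/r$, $U=\mathbb D\cap B(c,4r)$ and $m=\sup_{B(c,2r)}u$. We claim that
$$u\lesssim my\ \text{ on }\mathbb D\cap B(c,r),\qquad r^2m\lesssim\int_Uuy^2\,dA. \tag{14}$$

For the first estimate we may assume $y(z)<\frac18$. Consider the annulus with centre $(1+r/8)z/|z|$ and radii $r/8$ and $r/4$. It contains $z$ and lies in $B(c,2r)$, and $u$ vanishes on its inner circle. The maximum principle gives $u(z)\le m\log_2(1+8y(z))$.

For the second we use the classical Hardy–Littlewood argument. Let $d(z)=4r-|z-c|$ and $H=\sup_{B(c,4r)}d^8u<\infty$. The sub-mean inequality on $B(z,d(z)/2)$ gives
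$$u(z)\lesssim d(z)^{-2}\big(Hd(z)^{-8}\big)^{3/4}\int_Uu^{1/4}dA.$$
Hence $r^2m^{1/4}\lesssim H^{1/4}\lesssim\int_Uu^{1/4}dA$. Hölder's inequality and the bound $\int_Uy^{-2/3}dA\lesssim r^2$ now give (14).

Next let $\Phi=1-\bar\alpha b$, $z_0=(1-r)c$ and $\Phi_0=|\Phi(z_0)|$. Let $\psi$ be the involutive automorphism of $\mathbb D$ exchanging $0$ and $z_0$. On $U$ we have $|\psi'|\asymp1/r$ and $1-|\psi|\asymp y$. Since $\operatorname{Re}\Phi>0$, the function $\Phi\circ\psi$ is subordinate to
$$i\operatorname{Im}\Phi(z_0)+\operatorname{Re}\Phi(z_0)\,\frac{1+\zeta}{1-\zeta}.$$
The same reasoning applies to $1/\Phi$. Schwarz's lemma and Littlewood's subordination theorem give
$$y\Phi_0\lesssim|\Phi|\lesssim\Phi_0/y\ \text{ on }U,\qquad\int_U|\Phi|^{3/2}dA\lesssim r^2\Phi_0^{3/2}.$$

Combining these with (14), we get $\nu(U)\gtrsim r^2m\Phi_0^2$, and $u|\Phi|^2\lesssim m\Phi_0|\Phi|$ on $\mathbb D\cap B(c,r)$. The part of $\mathbb D$ described in the lemma has area $\lesssim\delta r^2$. By Hölder's inequality, its $\nu$-measure is $\lesssim\delta^{1/3}r^2m\Phi_0^2$. ∎

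For $j\ge0$ put
$$E_J^j=\Big\{z\in E_J:2^{-j-1}<\frac{1-|z|}{|z-\xi_J|}\le2^{-j}\Big\},\qquad w_{J,j}=|J|\int_{E_J^j}\frac{d\nu(z)}{|z-\xi_J|^4}.$$
Then $w_J=\sum_jw_{J,j}$.

**Lemma 7.** *For every $q>0$, we have $\sum_Jw_{J,j}^q\lesssim2^{-jq/3}\sum_Jw_J^q$, uniformly in $j$.*

*Proof.* By (13), $E_J$ is covered by the shells $r/2\le|z-\xi_J|<r$, where $r=3\cdot2^{-n}\ell_{\hat J}$, $n\ge0$, and $r>2\ell_J$. Apply Lemma 6 to each shell with $\delta=2^{-j}$, and sum the geometric series in $r^{-4}$. This gives $w_{J,j}\lesssim2^{-j/3}\widetilde w_J$, where
$$\widetilde w_J=|J|\int_{B(\xi_J,3\Lambda\ell_{\hat J})}\frac{d\nu(z)}{(|z-\xi_J|+\ell_J)^4}.$$
It suffices to show that $\|\widetilde w\|_{\ell^q}\lesssim\|w\|_{\ell^q}$. The set $E_J$ contributes at most $w_J$ to $\widetilde w_J$. Two regions remain.

*Outside $B_{\hat J}$.* Such a point $z$ lies in $E_H$, where $H$ is the $n$-th ancestor of $J$ for some $n\ge1$. By (13),
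$$|z-\xi_J|\ge\tfrac12|z-\xi_H|\ge\ell_H.$$
So $E_H$ contributes at most $16\cdot2^{-n}w_H$, and it contributes only if $\ell_H<3\Lambda\ell_{\hat J}$. By additivity of $\ell$, for fixed $H$ and $n$ this happens for at most $6\Lambda$ intervals $J$.

*Inside $B_J$.* Here $\ell_J>0$. Put $J_0=J$, and let $J_n$ be a child of $J_{n-1}$ with the smaller value of $\ell$. Then $\ell_{J_n}\le2^{-n}\ell_J$, so $B_J=\bigcup_{n\ge1}E_{J_n}$. On $E_{J_n}$ we have $|z-\xi_{J_n}|<6\cdot2^{-n}\ell_J$. Hence $E_{J_n}$ contributes at most
$$|J|\,\ell_J^{-4}\,\nu(E_{J_n})\lesssim8^{-n}w_{J_n}.$$
For fixed $n$, the map $J\mapsto J_n$ is injective.

In both regions, the contributions with index $n$ form a sequence of $\ell^q$-norm $\lesssim2^{-n}\|w\|_{\ell^q}$. Sum over $n$, using the subadditivity of $\|\cdot\|_{\ell^q}^{\min(1,q)}$. ∎

### 4.4. The upper bound in (12)

**Lemma 8.** *Let $Z_1,\dots,Z_n$ be sets in a space with measure $\kappa$, divided into classes indexed by $m\in\mathbb Z$. Suppose that the sets of class $m$ have measure $\asymp2^m$ and uniformly bounded overlap. If $|h_i|\lesssim\kappa(Z_i)^{-1/2}1_{Z_i}$, then the operator $U:\mathbb C^n\to L^2(\kappa)$ with $Ue_i=h_i$ satisfies*
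$$\|U\|_{2\gamma}^2\le C_\gamma\, n^{1/\gamma}\qquad(2\le\gamma<\infty).$$

*Proof.* Write $U^*U=\sum_{d\in\mathbb Z}G_d$, where $G_d$ retains the entries whose row and column classes differ by $d$. Bounded overlap makes $U$ uniformly bounded on each class, so $\|G_d\|\lesssim1$.

For an entry of $G_d$, let $Z_i$ be the set of the lower class and $Z_l$ the other set. Then
$$|\langle h_i,h_l\rangle|^2\lesssim\frac{\kappa(Z_i\cap Z_l)^2}{\kappa(Z_i)\kappa(Z_l)}\lesssim2^{-|d|}\frac{\kappa(Z_i\cap Z_l)}{\kappa(Z_i)}.$$
Summing over $l$ and then over $i$ gives $\|G_d\|_2^2\lesssim2^{-|d|}n$. Hence $\|G_d\|_\gamma\lesssim(2^{-|d|}n)^{1/\gamma}$. Sum over $d$. ∎

Expand the kernel on $E_J\times J$ in powers of $(\xi(s)-\xi_J)/(z-\xi_J)$. By (13),
$$\widetilde T=\sum_{i,j\ge0}(i+1)2^{-i}\,T_{ij},$$
where $T_{ij}$ has a kernel of the form $\sum_Jw_{J,j}^{1/2}\,g_J(z)f_J(s)$ with
$$|f_J|\le|J|^{-1/2}1_J,\qquad |g_J(z)|\le(|J|/w_{J,j})^{1/2}\,|z-\xi_J|^{-2}\,1_{E_J^j}(z).$$
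Terms with $w_{J,j}=0$ are omitted. All these series converge in $\mathcal S_2$, because $\sum w_J<\infty$.

Fix $i,j$ and put $\gamma=2p+2$. For $l\in\mathbb Z$, let $X_l$ be the part of $T_{ij}$ coming from the intervals with $4^{l-1}<w_{J,j}\le4^l$, and let $n_l$ be their number. Then $\operatorname{rank}X_l\le n_l$. We claim that
$$\|X_l\|_\gamma\lesssim2^ln_l^{1/\gamma},\quad\text{uniformly in }i,j,l. \tag{15}$$

Lemma 8 applies to the functions $f_J$, with classes given by generations. To apply it to the $g_J$, put $r(z)=2^j(1-|z|)$. On $E_J^j$ we have
$$r(z)\le|z-\xi_J|<2r(z),\qquad r(z)<3\ell_{\hat J}.$$
By (★), the sets $E_J^j$ of one generation have overlap bounded by an absolute constant. Let $d\kappa=4^{-l}r^{-4}d\nu$. For the intervals in question, $\kappa(E_J^j)\asymp1/|J|$. Multiplication by $2^lr^2$ is an isometry from $L^2(\nu)$ to $L^2(\kappa)$, and
$$|2^lr^2g_J|\lesssim|J|^{1/2}1_{E_J^j}.$$
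So Lemma 8 applies here too. Thus $X_l=U\Delta V^*$, where $\Delta$ is diagonal with $\|\Delta\|\le2^l$, and $U,V$ satisfy the conclusion of Lemma 8. Hölder's inequality for Schatten norms gives (15).

For $h\in\mathbb Z$, use the rank bound when $l>h$ and (15) when $l\le h$:
$$n(T_{ij};2^h)\lesssim\sum_{l>h}n_l+\Big(\sum_{l\le h}2^{l-h}n_l^{1/\gamma}\Big)^\gamma\lesssim\sum_{l>h}n_l+\sum_{l\le h}2^{(l-h)\gamma/2}n_l .$$
Multiply by $2^{hp}$ and sum over $h$. Since $\gamma/2>p$, Lemma 7 gives
$$\|T_{ij}\|_p^p\lesssim\sum_l2^{lp}n_l\lesssim\sum_Jw_{J,j}^q\lesssim2^{-jq/3}\sum_Jw_J^q.$$
Summing over $i,j$ by the subadditivity of $\|\cdot\|_p^{\min(1,p)}$ proves $\|T\|_p^p\lesssim\sum w_J^q$.

### 4.5. The lower bound in (12)

**The case $p\ge2$.** By (13) and the real-part estimate in (6),
$$|(\widetilde T1_J)(z)|\gtrsim|J|\,|z-\xi_J|^{-2}\qquad(z\in E_J).$$
So the block $1_{E_J}\widetilde T1_J$ has norm $\gtrsim w_J^{1/2}$, and (4) gives $\sum w_J^q\lesssim\|T\|_p^p$.

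**The case $p<2$.** We first show, for each fixed $j$, that
$$\sum_Jw_{J,j}^q\le C_j\|T\|_p^p. \tag{16}$$
In the proof of (16), constants may depend on $j$.

Let $R_i=E_i\times F_i$ be the rectangles of Proposition 5, with separation parameters $c_i,r_i$. Let $x_{iJ}$ be the integral of $|\xi(s)-z|^{-4}\,d\nu(z)\,ds$ over
$$P_{iJ}=\{(z,s)\in E_J^j\times J:(z,\xi(s))\in R_i\}.$$
By (13), $w_{J,j}\asymp\sum_ix_{iJ}$. Put
$$Z_i=\{s:\xi(s)\in F_i,\ |\xi(s)-c_i|\le2^{j+2}r_i\}.$$

If $(z,s)\in P_{iJ}$, then $s\in Z_i$. This is clear when $F_i$ is the near side. When $E_i$ is the near side, we have $1-|z|\le|z-c_i|\le r_i$, and hence
$$|\xi(s)-z|\le\tfrac32|z-\xi_J|\le3\cdot2^jr_i.$$

On $E_i\times Z_i$, the distance $|\xi(s)-z|$ is comparable to a function of $z$ alone. That function is $|z-c_i|$ in the first case and the constant $r_i$ in the second. On $E_J^j\times J$, the distance is comparable to $|z-\xi_J|$. So whenever $x_{iJ}>0$,
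$$x_{iJ}\lesssim\omega(R_i)\frac{|Z_i\cap J|}{|Z_i|},\qquad x_{iJ}\lesssim w_{J,j}\frac{|Z_i\cap J|}{|J|}.$$
Take the geometric mean with exponents $q$ and $1-q$, sum over $i$, and divide by $w_{J,j}^{1-q}$. We obtain
$$w_{J,j}^q\lesssim\sum_{i:\,x_{iJ}>0}\omega(R_i)^q\min\Big\{\Big(\frac{|J|}{|Z_i|}\Big)^q,\Big(\frac{|Z_i|}{|J|}\Big)^{1-q}\Big\}.$$

If $(z,s)\in P_{iJ}$, then $r_i\le|z-\xi(s)|<3\ell_{\hat J}$, and the arc of $\hat J$ meets $B(c_i,2^{j+3}r_i)$. By (★), for each $i$ only boundedly many $J$ of each generation occur. The minima therefore have a bounded sum over $J$. Now (11) gives (16).

Finally, since $q<1$, (16) and Lemma 7 give, for every $j_0$,
$$\sum_Jw_J^q\le\sum_{j\ge0}\sum_Jw_{J,j}^q\le\Big(\sum_{j\le j_0}C_j\Big)\|T\|_p^p+C\,2^{-j_0q/3}\sum_Jw_J^q.$$
Choose $j_0$, independently of $\rho$, so that $C2^{-j_0q/3}\le\frac12$. The last sum is finite by §4.2, so it can be absorbed into the left side. This proves (12) and Theorem A. ∎

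## 5. Proof of Theorem B

The support of $\sigma_\alpha$ lies in $\Sigma\cup\{\vartheta=\alpha\}$, which is $\mu$-null. By continuity, formula (3) holds at all other points of $\overline{\mathbb D}$. So $I_\mu$ has the same Schatten norms as the operator $T$ of Section 2 with
$$k=1,\qquad \sigma=\sigma_\alpha,\qquad d\nu=|\alpha-\vartheta|^2d\mu.$$
The case $p<2$ is Proposition 5, and the case $p=2$ is the identity $\|T\|_2^2=\omega(\Omega)$. Let $p>2$.

### The upper bound

Suppose $\int D^{q-1}d\omega<\infty$. The countably many standard rectangles cover $\Omega$, so $0<D<\infty$ almost everywhere. Fix $a\in\{0,1\}$ and put
$$P_m=G_a\cap\{4^{m-1}<D\le4^m\},\qquad m\in\mathbb Z.$$
Each $P_m$ has finite measure. A standard rectangle meeting $P_m$ has measure at most $4^m$. By Lemma 1, $\omega(P_m\cap\Gamma_I)\le C_14^m$ for every $I\in\mathcal D_a$.

Given $P\subset P_m$, apply Lemma 2 in $\mathcal D_a$ with $t=6C_14^m$. Let $P'$ consist of the pairs in $P$ whose two points lie in one cell. Then $T_{P'}$ is block diagonal, and $\|T_{P'}\|\le\sqrt t$. Moreover $P\setminus P'\subset\bigcup_{I\in S}\Gamma_I$, so
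$$\omega(P\setminus P')\le\frac{3\omega(P)}t\,C_14^m=\tfrac12\omega(P).$$
Iterating, we partition $P_m$, up to a null set, into sets $P_{m,j}$, $j\ge0$, with
$$\|T_{P_{m,j}}\|\lesssim2^m,\qquad\omega(P_{m,j})\le2^{-j}\omega(P_m).$$

Let $Y_j=\sum_mT_{P_{m,j}}$. Estimate the terms with $m\le h$ in operator norm and the rest in Hilbert–Schmidt norm. This gives
$$n(Y_j;C2^h)\lesssim4^{-h}\,2^{-j}\sum_{m>h}\omega(P_m).$$
Multiply by $2^{hp}$ and sum over $h$. Since $p>2$,
$$\|Y_j\|_p^p\lesssim2^{-j}\sum_m2^{m(p-2)}\omega(P_m)\lesssim2^{-j}\int D^{q-1}d\omega.$$
Summing the norms over $j$ and $a$ proves $\|T\|_p^p\lesssim\int D^{q-1}d\omega$.

### The lower bound

For $f\ge0$, let $\mathcal Mf(z,\xi)$ be the supremum of the $\omega$-averages of $f$ over the standard rectangles containing $(z,\xi)$. Averages over null sets are taken to be zero. We show that $\mathcal M$ is bounded on $L^2(\omega)$, using the iteration argument of Jessen, Marcinkiewicz and Zygmund.

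Put $d\nu_\xi=|K(\cdot,\xi)|^2d\nu$ and $d\sigma_z=|K(z,\cdot)|^2d\sigma$. As $E\times F$ ranges over the standard rectangles containing $(z,\xi)$, define:

- $\mathcal M_1f(z,\xi)$, the supremum of the $\nu_\xi$-averages of $f(\cdot,\xi)$ over $E$;
- $\mathcal M_2f(z,\xi)$, the supremum of the $\sigma_z$-averages of $f(z,\cdot)$ over $F$.

By (6), on each standard rectangle $|K|$ is comparable to a function of one variable. Hence $\mathcal Mf\lesssim\mathcal M_1\mathcal M_2f$.

Note that $Q_I^*\subset Q_{I'}^*$ when $I'\subset I$ are in one grid. So if we fix one variable, one grid, and one of the two types of standard rectangle, any two averaging sets are nested or disjoint. The maximal operator of such a family has weak type $(1,1)$ with constant $1$, for any measure. It is therefore bounded on $L^2$ with an absolute constant. By Fubini's theorem, $\mathcal M_1$ and $\mathcal M_2$ are bounded on $L^2(\omega)$, and so is $\mathcal M$.

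Now let $T\in\mathcal S_p$ and $t>0$, and let $\varepsilon>0$ be a small absolute constant. The Schmidt expansion gives $T=X+Y$ with
$$\|Y\|\le\varepsilon\sqrt t,\qquad \|X\|_2^2=\sum_{s_n(T)^2>\varepsilon^2t}s_n(T)^2.$$
Let $f=|X(z,\xi)/K(z,\xi)|$, where $X(z,\xi)$ is the kernel of $X$. Then $\int f^2d\omega=\|X\|_2^2$.

Let $R$ be a standard rectangle with $\omega(R)>t$. Its measure is finite, since $K$ is bounded on $R$. The kernel $1_RK_0$ from (6) has rank one and norm $\asymp\omega(R)^{1/2}$. Pairing it with $T=X+Y$ and using (6) gives
$$\omega(R)\lesssim\int_Rf\,d\omega+\varepsilon\sqrt t\,\omega(R)^{1/2}\le\int_Rf\,d\omega+\varepsilon\,\omega(R).$$
For small $\varepsilon$, it follows that $\mathcal Mf\gtrsim1$ on $R$. Therefore
$$\omega\{D>t\}\lesssim\int f^2d\omega=\sum_{s_n(T)^2>\varepsilon^2t}s_n(T)^2 .$$
Multiply by $(q-1)t^{q-2}$ and integrate over $t>0$. This gives $\int D^{q-1}d\omega\lesssim\|T\|_p^p$ and completes the proof of Theorem B. ∎
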